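# Beyond the John ellipsoid: sharp volume and width estimates for polars of orbits

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $C$ denotes an absolute constant that may change from line to line, and $\asymp$ means equality up to absolute constant factors.

Let $X$ be an orbit of a compact group acting linearly on a real vector space $V$ of dimension $d$. Assume that $X$ spans $V$ affinely. Its invariant probability measure $\mu$ then has mean zero. Choose the inner product for which
$$\int_X\langle c,x\rangle^2\,d\mu(x)=|c|^2/d .$$
It is invariant, and $X$ lies on its unit sphere. Put
$$K=\{c:\langle c,x\rangle\le1\text{ for all }x\in X\}.$$

The main theorem of Barvinok and Blekherman [BB, Theorem 2.4] says that the unit ball $B_2$ is the maximum volume ellipsoid of $K$. That identification is exact. What can be improved is the resulting estimate of the size of $K$. We use three measures of size, the volume radius, half the mean width, and the circumradius:
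$$v(K)=\Big(\frac{\operatorname{vol}K}{\operatorname{vol}B_2}\Big)^{1/d},\qquad w(K)=\int_{S^{d-1}}\max_{c\in K}\langle c,\theta\rangle\,d\theta,\qquad R(K)=\max_{c\in K}|c|.$$
Here $d\theta$ is the uniform probability measure. Urysohn's inequality gives $v\le w\le R$.

### Previous results

The following are the best bounds I know of.

**General orbits.** The theorem of [BB] gives $R(K)\le d$, and $R(K)\le\sqrt d$ if $X=-X$. Ball's theorem [Ba] gives $v(K)\le C\sqrt d$.

**The comass ball.** Let $K_{m,n}\subset\bigwedge^m\mathbb R^n$ be the polar of the oriented Grassmannian. By Hodge duality assume $m\le n/2$. Then
$$\frac{\binom nm}{C\,m(n-m)\log(m+1)}\le v^2\le w^2\le R^2\le\frac{\binom nm}{n-m+1}.\tag{1}$$
The lower bound follows from the proof of [BB, Theorem 4.1]. Dartois and Radpay [DR] give Kac–Rice upper bounds for the quantity behind it, the comass of a random form. The upper bound is due to Hebda and Katz [HK, §2]. The gap in (1) is of order $m\log m$.

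**Nonnegative forms.** Let $P_{n,k}$ be the set of forms of degree $2k$ in $n$ variables that have mean zero and are at least $-1$ on $S^{n-1}$. In the $L^2$ metric,
$$\frac1{C\sqrt{n\log(2k+1)}}\le v(P_{n,k})\le C\min\Big(1,\frac k{\sqrt n}\Big),\tag{2}$$
by [BB, Theorem 4.3] and [Bl, Theorem 5.1] respectively.

### New results

Let $t=\langle x,y\rangle$ for independent $\mu$-distributed $x,y$. For real $\ell\ge0$ put
$$\rho_\ell=d\,\mathbb E|t|^{\ell+2}.$$
Thus $\rho_0=1$, and $\rho_\ell$ is nonincreasing.

Let $H_j$ be the monic Hermite polynomials for the standard Gaussian measure. Call a square-integrable function $\psi=\sum_j a_jH_j/\sqrt{j!}$ *admissible* if $\psi\ge0$, $a_0=1$ and $a_1>0$.

**Theorem 1.** For any orbit as above and any admissible $\psi$, put
$$r=\frac{\sqrt{d+1}}{a_1},\qquad\delta=\sum_{\ell\ge1}\frac{a_{\ell+1}^2}{a_1^2}\,\rho_\ell .$$

(a) $w(K)\le r+R(K)\sqrt{2\delta}$.

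(b) If $\delta\le1$, then for every $s\ge1$ the body $K$ is covered by at most $e^{Cd/s}$ translates of $srB_2$.

(c) If $\delta\le1$, then $v(K)\le(1+C\delta^{1/4})\,r$.

In particular, every orbit satisfies
$$v(K)^2\le C\,d\,\sup_{\ell\ge1}\frac{\rho_\ell^{1/\ell}}{\ell}.\tag{3}$$

The supremum in (3) is at most $1$, so (3) contains the general bound $C\sqrt d$. For both examples above, Theorem 1 is asymptotically exact, including the constant.

**Theorem 2.** Let $1\le m\le n/2$, and let $\varrho$ be either $v(K_{m,n})$ or $w(K_{m,n})$. Then
$$\varrho^2\asymp\frac{\binom nm}{m(n-m)\log(m+1)}.$$
More precisely, uniformly in $n\ge2m\ge4$,
$$\frac{\binom nm}{m(n-m)\,\varrho^2}=\log m+\log\log m+O(1).$$

**Theorem 3.** Let $n\ge2$, $k\ge1$ and $h=\min(n,k)$. Then
$$v(P_{n,k})\asymp\big(n\log(h+1)\big)^{-1/2}.$$
More precisely, for $h\ge2$,
$$\log h+\log\log h-C\le\frac1{(n-1)\,v(P_{n,k})^2}\le\log h+2\log\log h+C .$$

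Theorem 3 improves both sides of (2) by unbounded factors. For complex forms we also improve the circumradius, reducing the gap from $m\log m$ to $\log m$.

**Theorem 4.** Let $1\le m\le n/2$. For a complex $m$-form $c$ on $\mathbb C^n$, let $\|c\|_{\mathbb C}$ be the maximum of $|c(x_1,\dots,x_m)|$ over orthonormal frames. Then
$$\frac{\binom nm}{C\,m(n-m)\log(m+1)}\le\max_{c\ne0}\frac{|c|^2}{\|c\|_{\mathbb C}^2}\le\frac{e\binom nm}{m(n-m)}.$$

The new part of Theorem 4 is the upper bound.

**What remains open.** I do not improve the upper bound in (1) for the *real* circumradius on the whole space. Theorem 2 closes the gap for volume and mean width. Corollary 6 closes it for the circumradius on a subspace of any fixed proportional codimension.

The proof of Theorem 1 is a vector-valued version of the second moment method familiar from spin glass theory. Standard facts from convex geometry and on orthogonal polynomials can be found in [AGM] and [Sg].

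## 2. Proof of Theorem 1

Let $g$ be a standard Gaussian vector in $V$, and define
$$S=\int\psi(\langle g,x\rangle)\,d\mu(x),\qquad U=\int x\,\psi(\langle g,x\rangle)\,d\mu(x).$$
Since $\psi\ge0$, we have $\langle c,U\rangle\le S$ for every $c\in K$. Each $\langle g,x\rangle$ is standard normal, so
$$\mathbb ES=1,\qquad\mathbb EU=0,\qquad\mathbb E\langle U,g\rangle=a_1.$$

Mehler's formula gives $\mathbb E\,\psi(\langle g,x\rangle)\psi(\langle g,y\rangle)=\sum_ja_j^2\langle x,y\rangle^j$. As $\mathbb Et=0$ and $\mathbb Et^2=1/d$,
$$\mathbb E|U|^2=\sum_ja_j^2\,\mathbb Et^{j+1}\le a_1^2(1+\delta)/d .$$
Hence $W=g-(d/a_1)U$ satisfies
$$\mathbb E|W|^2\le d-2d+d(1+\delta)=d\delta.$$

Fix $z\in K$ and $T>0$, and let $K_{z,T}=K\cap(z+TB_2)$. For $c\in K_{z,T}$,
$$\langle g,c-z\rangle\le\frac d{a_1}\big(S-\langle U,z\rangle\big)+T|W|.$$
Maximizing over $c$ and taking expectations gives $w(K_{z,T})\,\mathbb E|g|\le d/a_1+T\sqrt{d\delta}$. Since $\mathbb E|g|\ge d/\sqrt{d+1}$,
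$$w(K_{z,T})\le r+T\sqrt{2\delta}.\tag{4}$$
Taking $z=0$ and $T=R(K)$ proves (a).

Now assume $\delta\le1$. For $0<\theta\le1$ and $\xi$ standard normal, the function $u\mapsto\mathbb E\psi(\theta u+\sqrt{1-\theta^2}\,\xi)$ is admissible, with coefficients $\theta^ja_j$. For this function $r$ becomes $r/\theta$, and $\delta$ becomes at most $\theta^2\delta$. Applying (4) to it with $\theta=\sqrt{r/T}$ gives
$$w(K_{z,T})\le3\sqrt{rT}\qquad(T\ge r).$$

By Sudakov's inequality, an $\varepsilon$-separated subset of a compact set $A$ has at most $\exp(Cd\,w(A)^2/\varepsilon^2)$ points. So $K_{z,T}$ is covered by at most $\exp(Cdr/T)$ balls of radius $T/2$ with centres in $K$.

Start with $T=2^Jsr\ge R(K)$ and halve the radius $J$ times. This covers $K$ by at most
$$\exp\Big(Cd\sum_{j\ge1}2^{-j}/s\Big)=e^{Cd/s}$$
sets $K_{z,sr}$, which proves (b).

Apply (4) and Urysohn's inequality to each of these sets. This gives
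$$v(K)\le e^{C/s}\big(1+s\sqrt{2\delta}\big)\,r,$$
and $s=\delta^{-1/4}$ proves (c).

Finally, let $M$ be the supremum in (3). Take $\psi(u)=e^{\beta u-\beta^2/2}$ with $\beta^2=1/(2eM)$. Then $a_j=\beta^j/\sqrt{j!}$ and
$$\delta\le\sum_{\ell\ge1}\frac{(\ell/2e)^\ell}{\ell!}\le1.$$
So (3) follows from (c). ∎

## 3. The choice of $\psi$

Sharp constants come from indicators of half-lines.

**Lemma 5.** There is an absolute constant $m_0$ with the following property. Let $m\ge m_0$, $q\ge1/4$, $D=mq$ and $1\le\alpha\le\min(2m,24q)$. Put
$$\Phi(\ell)=\frac m2\int_0^\ell\log\Big(1+\frac q{u+\alpha}\Big)du,\qquad\lambda=D\log\frac{m\log m}{10^4}.$$
Suppose that $\rho_\ell\le2e^{-\Phi(\ell)}+D^{-10\ell}$ for all real $\ell\in[1,D^2]$. Then some admissible $\psi$ has $a_1^2\ge\lambda$ and $\delta\le Cm^{-8}$.

*Proof.* For large $m$ we have $D\ge m/4$ and
$$\tfrac12D\log m\le\lambda\le\tfrac32D\log m\le D^2.$$

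Let $\beta=\sqrt\lambda$, let $\varphi$ be the Gaussian density, and let $Q=\int_\beta^\infty\varphi$. Take $\psi=Q^{-1}\mathbf 1_{[\beta,\infty)}$. Since $(H_\ell\varphi)'=-H_{\ell+1}\varphi$,
$$a_1=\frac{\varphi(\beta)}Q\ge\beta,\qquad\frac{a_{\ell+1}}{a_1}=\frac{H_\ell(\beta)}{\sqrt{(\ell+1)!}},\qquad\sum_j\frac{a_j^2}{a_1^2}=\frac1{a_1\varphi(\beta)}\le e^{\lambda/2}.$$
The zeros of $H_\ell$ are symmetric and lie in $[-2\sqrt\ell,2\sqrt\ell]$. Hence $0\le H_\ell(\beta)\le\beta^\ell$ for $\ell\le\lambda/4$. With $L=\lambda/100$ we obtain
$$\delta\le\sum_{1\le\ell\le L}\frac{\lambda^\ell}{\ell!}\rho_\ell+e^{\lambda/2}\rho_L.\tag{5}$$

The term $D^{-10\ell}$ in the hypothesis contributes at most $CD^{-8}+e^{\lambda/2}D^{-\lambda/10}\le Cm^{-8}$ to (5). It remains to bound (5) with $e^{-\Phi(\ell)}$ in place of $\rho_\ell$. From $\log(1+y)\ge y/(1+y)$ we get
$$\Phi(\ell)\ge\frac D2\log\Big(1+\frac\ell{25q}\Big).\tag{6}$$
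The $\ell$-th summand is at most $A_\ell^\ell$, where $A_\ell=(e\lambda/\ell)e^{-\Phi(\ell)/\ell}$.

*Range $1\le\ell\le q$.* Here $\ell+\alpha\le\min(25q,3m\ell)$, so
$$A_\ell\le\frac{e\lambda}\ell\Big(1+\frac q{\ell+\alpha}\Big)^{-m/2}\le\frac{3em\lambda}q\Big(\frac{26}{25}\Big)^{1-m/2}\le m^{-8}.$$

*Range $q<\ell\le D/40$.* Concavity of $\Phi$ and (6) give $\Phi(\ell)/\ell\ge20\log(m/1000)\ge10\log m$. Also $e\lambda/\ell\le m^2$. So again $A_\ell\le m^{-8}$.

*Range $D/40<\ell\le L$.* Here (6) gives $\Phi(\ell)\ge\lambda/4$. Moreover,
$$\sum_{\ell\le L}\lambda^\ell/\ell!\le100^Le^{\lambda/100}\le e^{\lambda/10}.$$
So this range contributes at most $e^{-\lambda/10}$.

*The last term.* By (6),
$$\Phi(L)\ge\frac D2\log\frac{m\log m}{5000}=\frac\lambda2+\frac D2\log2.$$
So this term is at most $2^{-D/2}$.

Adding the contributions proves the lemma. ∎

We verify the hypothesis using the following fact. If $Y\ge0$ and $Y^2\sim\operatorname{Beta}(i/2,q/2)$, then
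$$-\frac{d}{dp}\log\mathbb EY^p\ge\frac12\log\Big(1+\frac q{p+i}\Big)\qquad(p\ge0).\tag{7}$$
Indeed, $\mathbb EY^p$ is a constant multiple of $\Gamma(\frac{p+i}2)/\Gamma(\frac{p+i+q}2)$, and $(\log\Gamma)''(x)=\sum_{j\ge0}(x+j)^{-2}\ge1/x$.

## 4. The comass ball

Put $q=n-m$, $D=mq$ and $d=\binom nm$. Write $\|c\|$ for the comass, so that $K=K_{m,n}$ is its unit ball. The standard inner product on $\bigwedge^m\mathbb R^n$ has our normalization [BB, Example 2.6].

Here $t$ is an $m\times m$ minor of a Haar orthogonal matrix. Thus $t^2$ has Wilks' distribution: it is distributed as a product of independent $\operatorname{Beta}(i/2,q/2)$ variables, $i=1,\dots,m$.

### Proof of Theorem 2

*Upper bound for $w$.* Integrating (7) from $2$ to $\ell+2$ for each factor gives $\rho_\ell\le e^{-\Phi(\ell)}$ with $\alpha=m+2$. For large $m$, combine Lemma 5, Theorem 1(a), and the bound $R^2\le d/q$ from (1):
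$$w(K)\le\sqrt{(d+1)/\lambda}+Cm^{-4}\sqrt{d/q}\le(1+Cm^{-3})\sqrt{d/\lambda}.$$
Therefore
$$d/w(K)^2\ge D(\log m+\log\log m-C).\tag{8}$$

*Lower bound for $v$.* We use a Grassmannian version of the moment inequality in [DM, Theorem 2.1]. Given $c$, choose coordinates in which its comass is attained at $x_0=e_1\wedge\dots\wedge e_m$. Sign changes of $e_{m+1},\dots,e_n$ preserve $\mu$, and averaging over them sends any $y$ to $\langle y,x_0\rangle x_0$. For even $p$, Jensen's inequality therefore gives
$$\int\langle c,y\rangle^p\,d\mu(y)\ge\|c\|^p\,\mathbb Et^p.\tag{9}$$

By the Beta moments and the midpoint inequality for convex functions,
$$-\log\mathbb Et^p=\sum_{i=1}^m\sum_{j=0}^{p/2-1}\log\Big(1+\frac q{i+2j}\Big)\le\frac m2\int_0^p\log\Big(1+\frac qu\Big)du\le\frac D2\log\big(e(1+p/q)\big).$$
Apply (9) to a standard Gaussian $g$, and use $(p-1)!!\le\sqrt2\,(p/e)^{p/2}$. This yields
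$$(\mathbb E\|g\|)^2\le2^{1/p}\,\frac pe\,\big(e(1+p/q)\big)^{D/p}.$$

Let $p$ be the least even integer that is at least $D(\log m+\log\log m+4)$. For large $m$,
$$2e(1+p/q)\le4e\,m\log m\le e^{p/D},$$
and hence $(\mathbb E\|g\|)^2\le p$. Polar coordinates and Jensen's inequality give $v(K)\ge\mathbb E|g|/\mathbb E\|g\|$. So
$$d/v(K)^2\le(1+1/d)\,p\le D(\log m+\log\log m+C).$$
Together with (8) and $v\le w$, this proves the theorem for large $m$. For bounded $m$ it follows from (1). ∎

**Corollary 6.** For every integer $1\le j\le d/2$ there is a subspace of $\bigwedge^m\mathbb R^n$ of codimension $j$ on which every form satisfies
$$|c|^2\le C\,\frac dj\cdot\frac{\binom nm}{m(n-m)\log(m+1)}\,\|c\|^2 .$$

*Proof.* By [PT], every symmetric convex body $K$ has a central section of codimension $j$ with circumradius at most $C\sqrt{d/j}\;w(K)$. Apply Theorem 2. ∎

For $j\asymp d$ this is optimal. Indeed, for any subspace $F$ of dimension at least $d/2$, the projection $g_F$ of $g$ satisfies $\mathbb E\|g_F\|\le\mathbb E\|g\|$ and $\mathbb E|g_F|\asymp\sqrt d$.

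### Proof of Theorem 4

Fix an $m$-set $I\subset\{1,\dots,n\}$ and a complex matrix $Y=(Y_{ia})_{i\in I,\,a\notin I}$ of Hilbert–Schmidt norm $1$. Let $f(z)$ be the value of $c$ on the vectors $e_i+z\sum_aY_{ia}e_a$, $i\in I$. This is a polynomial in $z$, and for $|z|=1$,
$$|f(z)|^2\le\|c\|_{\mathbb C}^2\det(1+YY^*)\le e\,\|c\|_{\mathbb C}^2 .$$
By Cauchy's estimate the same bound holds for $|f'(0)|^2$, where
$$f'(0)=\sum_{i,a}\pm Y_{ia}\,c_{(I\setminus i)\cup a}.$$
Maximizing over $Y$ gives
$$\sum_{i\in I,\ a\notin I}|c_{(I\setminus i)\cup a}|^2\le e\,\|c\|_{\mathbb C}^2 .$$
Now sum over the $d$ sets $I$. Each coefficient of $c$ occurs $D$ times, so $D|c|^2\le ed\,\|c\|_{\mathbb C}^2$.

For the lower bound, (9) holds over $\mathbb C$ with absolute values, by the same proof. Now $|t|^2$ is a product of independent $\operatorname{Beta}(i,q)$ variables, so
$$\mathbb E|t|^{2p}\ge\binom{p+q}q^{-m}\ge\big(e(1+p/q)\big)^{-D}.$$
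A standard complex Gaussian form thus satisfies $\mathbb E\|g\|_{\mathbb C}^{2p}\le p!\,(e(1+p/q))^D$. Taking $p=\lceil D\log(m+1)\rceil$ gives $\mathbb E\|g\|_{\mathbb C}^2\le Cp$, while $\mathbb E|g|^2=d$. ∎

## 5. Nonnegative forms: proof of Theorem 3

Put $\nu=n-1$ and $d=\binom{n+2k-1}{2k}-1$. Let $V$ be the space of mean-zero forms of degree $2k$, with the $L^2$ inner product. Let $Z_x\in V$ represent evaluation at $x\in S^{n-1}$. The orbit $X=\{Z_x/\sqrt d\}$ has our normalization, and
$$P:=P_{n,k}=-K/\sqrt d.$$

The space of all forms of degree $2k$ has the Gegenbauer polynomial $C^{n/2}_{2k}(x\cdot y)$ as its reproducing kernel. Put $\kappa=C_{2k}^{n/2}/(d+1)$, so that $\kappa(1)=1$. Then
$$t=\kappa(s)-\frac{1-\kappa(s)}d,\qquad s=x\cdot y,\qquad s^2\sim\operatorname{Beta}(1/2,\nu/2).\tag{10}$$

Let $\Lambda=2k(2k+n)$. We use these standard facts:

- $\kappa$ is even, and all its zeros lie in $(-1,1)$.
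- On $[-1,1]$ we have $|\kappa|\le1$ and $|\kappa'|\le b$, where $b:=\kappa'(1)=\Lambda/(n+1)\ge2h$.
- The function $y(\theta)=\kappa(\cos\theta)$ solves $y''+n\cot\theta\,y'+\Lambda y=0$.

We also use repeatedly that $x\log(1+A/x)$ increases with $x$ when $A>0$.

### Step 1. A pointwise bound for the kernel

Put $\tau=(1+\frac\nu{12h})^{-h}$. We claim that
$$|t|\le\max(|s|^b,6\tau).\tag{11}$$

Define $\theta_1\in(0,\pi/2)$ by $n\cot\theta_1=2\sqrt\Lambda$. Before the first zero of $y$, the function $z=-y'/y$ is nonnegative, because $(y'\sin^n\theta)'=-\Lambda y\sin^n\theta$. On that interval, for $\theta\le\theta_1$,
$$z'=z^2-nz\cot\theta+\Lambda\le(z-\sqrt\Lambda)^2,\qquad z(0)=0.$$
By comparison, $z\le\sqrt\Lambda$ there. It follows that $y>0$ and $|y'|\le\sqrt\Lambda\,y$ throughout $[0,\theta_1]$.

Let $\pm s_j$ be the zeros of $\kappa$. For $|s|\ge\cos\theta_1$ all factors below are positive, and Bernoulli's inequality gives
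$$0<\kappa(s)=\prod_j\Big(1-\frac{1-s^2}{1-s_j^2}\Big)\le\prod_j|s|^{2/(1-s_j^2)}=|s|^{b}.$$

The differential equation shows that Sonin's function $y^2+y'^2/\Lambda$ decreases on $[0,\pi/2]$. So for $|s|\le\cos\theta_1$,
$$|\kappa(s)|\le\sqrt2\cos^b\theta_1\le\sqrt2\Big(1+\frac\nu{4b}\Big)^{-b/2}\le\sqrt2\,\tau .$$
Finally, $d+1=\prod_{i=1}^{2k}(1+\nu/i)\ge1/\tau$, so $1/d\le2\tau$. Now (11) follows from (10).

### Step 2. The upper bound for the volume

For bounded $h$ the required bound is contained in (2). So assume that $h$, and hence $n$, is large.

Put $F(x)=\int_0^x\log(1+\nu/u)\,du$. The product formula for $d+1$ gives $d\le e^{F(2k)}$. By (7) and $F(1)\le\log(en)$,
$$\mathbb E|s|^p\le\sqrt{en}\,e^{-F(p)/2}.$$

We also have
$$2F(x)\le F\big(4x(1+x/\nu)\big).$$
Indeed, both sides vanish at $0$. With $\eta=\nu/(2x+\nu)$, their derivatives are respectively
$$4\sum_{j\ge1}\frac{\eta^{2j-1}}{2j-1}\qquad\text{and}\qquad4\sum_{j\ge1}\frac{\eta^{2j-1}}j.$$
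For $x=2k$ and $n\ge9$ we have $4x(1+x/\nu)\le5b$. Therefore $d\le e^{F(5b)/2}$.

Take $m=2h$, $q=\nu/(2h)$ and $\alpha=6$ in Lemma 5, so that $D=\nu$. Using $b\ge2h$, we get
$$d\,\mathbb E|s|^{(6+\ell)b}\le\sqrt{en}\,\exp\Big(-h\int_5^{6+\ell}\log\Big(1+\frac\nu{2hu}\Big)du\Big)\le\sqrt{en}\;\tau\,e^{-\Phi(\ell)}.$$

For large $h$ we have $\tau\le(1+\nu/2400)^{-200}\le n^{-100}$. Thus $\sigma=\tau^{1/5}$ satisfies $6\tau\le\sigma\le n^{-20}$. Split the expectation defining $\rho_\ell$ according to whether $|t|\le\sigma$, and use (11):
$$\rho_\ell\le\sigma^\ell\,d\,\mathbb Et^2+\sigma^{-4}\,d\,\mathbb E|s|^{(6+\ell)b}\le n^{-20\ell}+e^{-\Phi(\ell)}.$$
Lemma 5 and Theorem 1(c) now give
$$v(P)^{-2}=d/v(K)^2\ge(1-Ch^{-2})\lambda\ge\nu(\log h+\log\log h-C).$$

### Step 3. The lower bound for the volume

Following Gluskin [Gl], we estimate volume through Šidák's inequality. It states that centred jointly Gaussian variables $\eta_i$ satisfy
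$$\mathbb P(|\eta_i|\le u_i\text{ for all }i)\ge\prod_i\mathbb P(|\eta_i|\le u_i).$$

Let $h\ge1$ be arbitrary and put $\varepsilon=1/\log(h+2)$. For $0<\theta\le1$, the sphere $S^{n-1}$ has a geodesic $\theta$-net with at most $(C/\theta)^\nu$ points. Choose such nets $N_1$ and $N_2$, with $\theta=\varepsilon/\sqrt{2b}$ and $\theta=\varepsilon/(4k)$ respectively. We have
$$d\ge\tfrac12(1+2k/\nu)^\nu,\qquad b\le2k(1+2k/\nu),\qquad\frac{2k}{1+2k/\nu}\le2h .$$
Hence $|N_1|\le d(C\sqrt h/\varepsilon)^\nu$ and $|N_2|\le d(Ch/\varepsilon)^\nu$.

Put
$$\beta_1^2=2\nu\log(C_1\sqrt h/\varepsilon),\qquad\beta_2^2=2\nu\log(C_1h/\varepsilon).$$
Since $e^{-\nu}\le\varepsilon$, a large absolute constant $C_1$ ensures that, for $i=1,2$,
$$e^{-\beta_i^2/2}\le\tfrac12,\qquad|N_i|\,e^{-\beta_i^2/2}\le\varepsilon^2d/16.$$
Also $\beta_2\le2\beta_1$.

Let $g$ be a standard Gaussian element of $V$, and put $\xi_x=g(x)/\sqrt d$. Each $\xi_x$ is standard normal. By (10), points $x,y$ at distance $\theta$ satisfy
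$$\mathbb E(\xi_x-\xi_y)^2\le4b(1-\cos\theta)\le2b\theta^2.$$
For $y\in N_2$, let $\pi(y)$ be a nearest point of $N_1$. Then $\xi_y-\xi_{\pi(y)}$ has variance at most $\varepsilon^2$. Consider the event
$$|\xi_x|\le\beta_1\quad(x\in N_1),\qquad|\xi_y-\xi_{\pi(y)}|\le\varepsilon\beta_2\quad(y\in N_2).$$
Use Šidák's inequality, the tail bound $\mathbb P(|\xi|>\beta)\le e^{-\beta^2/2}$, and $1-u\ge e^{-2u}$ for $0\le u\le1/2$. They show that this event has probability at least $e^{-\varepsilon^2d/4}$.

Bernstein's inequality on great circles gives $\|g\|_\infty\le(1+\varepsilon)\max_{N_2}|g|$. So on this event
$$g\in A\sqrt d\,P,\qquad A=(1+\varepsilon)(1+2\varepsilon)\beta_1.$$

Among sets of a given volume, the centred ball has the largest Gaussian measure. The Chernoff bound for $|g|^2$ gives
$$\mathbb P\big(|g|\le(1-\varepsilon/2)\sqrt d\big)\le e^{-\varepsilon^2d/4}.$$
Therefore $A\,v(P)\ge1-\varepsilon/2$, and
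$$v(P)^{-2}\le(1+C\varepsilon)\beta_1^2\le\nu\big(\log h+2\log\log(h+2)+C\big).$$
Together with Step 2, this proves Theorem 3. ∎

## References

- [AGM] S. Artstein-Avidan, A. Giannopoulos, V. Milman, *Asymptotic Geometric Analysis, Part I*, AMS, 2015.
- [Ba] K. Ball, Volume ratios and a reverse isoperimetric inequality, *J. London Math. Soc.* 44 (1991).
- [BB] A. Barvinok, G. Blekherman, Convex geometry of orbits, arXiv:math/0312268.
- [Bl] G. Blekherman, Volumes of nonnegative polynomials, sums of squares and powers of linear forms, arXiv:math/0402158.
- [DM] S. Dartois, B. McKenna, A moment-based approach to the injective norm of random tensors, arXiv:2603.01342.
- [DR] S. Dartois, P. Radpay, On the injective norm of random fermionic states and skew-symmetric tensors, arXiv:2510.25474.
- [Gl] E. Gluskin, Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces, *Mat. Sb.* 136 (1988).
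- [HK] J. Hebda, M. Katz, On comass and stable systolic inequalities, arXiv:2411.13966.
- [PT] A. Pajor, N. Tomczak-Jaegermann, Subspaces of small codimension of finite-dimensional Banach spaces, *Proc. Amer. Math. Soc.* 97 (1986).
- [Sg] G. Szegő, *Orthogonal Polynomials*, 4th ed., AMS, 1975.
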